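\documentclass[envcountsect]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ls}{l^{*}}

\begin{document}

\title{The Optimal Independence for \emph{d-k-min-wise} Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A family of hash functions is approximately $d$-$k$-min-wise independent if any $d$ keys of any set are all among its $k$ smallest with the correct probability, up to a factor $1\pm\epsilon$. Feigenblat, Porat and Shiftan proposed $(3d+2)$-wise independent families for this purpose when $k$ is large. We show that for all $1\le d\le k$ and $0<\epsilon<1$ the necessary and sufficient degree of independence is
\[
\Theta\Big(d+\min\Big\{\frac{d^2}{k\epsilon^2},\ k+\log\frac1\epsilon\Big\}\Big),
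\]
and that $(3d+1)$-wise independence guarantees no finite error. We also find the leading constant whenever the degree is large and $\epsilon$ is not of order $d/k$. In particular, $k$-min-wise hashing with a fixed error needs degree $(3+o(1))k$, and ordinary min-wise hashing needs degree $(1+o(1))\log_\varphi\frac1\epsilon$, where $\varphi$ is the golden ratio. Both were previously known only up to constant factors.
\end{abstract}

\section{Introduction}
Algorithms that sample by hashing are easiest to analyze when the hash function is truly random. Such a function is too large to store, so it is usually replaced by an $l$-wise independent one, which gives independent uniform values to any $l$ keys. The standard example is a random polynomial with $l$ coefficients. The degree $l$ governs both the space and the evaluation time, and one wants the least $l$ that the sampling task allows.

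The basic task is to sample one key. Following Broder, Charikar, Frieze and Mitzenmacher \cite{BCFM}, a family is {\bf approximately min-wise independent} if for every set $X$ and key $y\notin X$,
\[
\Pr[h(y)<\min h(X)]=\frac{1\pm\epsilon}{|X|+1}.
\]
Indyk \cite{Indyk} showed that $l=O(\log\frac1\epsilon)$ suffices, and P\u{a}tra\c{s}cu and Thorup \cite{PT} showed that this order is necessary. Knudsen and St\"ockel \cite{KS} showed that the error is unbounded for $l=4$, while it is bounded for $l=5$.

To sample $k$ keys with one function, Feigenblat, Porat and Shiftan \cite{FPS11} introduced {\bf approximately $k$-min-wise independent} families. Here, for disjoint $X$ and $Y$ with $|Y|=k$,
\[
\Pr[\max h(Y)<\min h(X)]=(1\pm\epsilon)\Big/\binom{|X|+k}{k}.
\]
They proved that $l=O(k\log\log\frac1\epsilon+\log\frac1\epsilon)$ suffices. Recently Chen, Huang, Li and Wang \cite{CHLW} (see also \cite{Wang}) obtained the tight order $\Theta(k+\log\frac1\epsilon)$.

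Our starting point is \cite{FPS}, with later version \cite{FPS17}, which defines {\bf approximately $d$-$k$-min-wise independent} families. These only need to treat correctly the event that $d$ given keys belong to the sample of size $k$. The main theorem of \cite{FPS} says that $l\ge3d+2$ suffices once $k$ exceeds a constant times $l/\epsilon^2$. It is proved there for $d=2$ and stated for general $d$. Thorup \cite{Thorup} later showed that pairwise independence is enough for estimating similarity from such a sample. His result concerns the estimator and does not control the probability of sampling a given tuple.

\subsection{Our Contribution}
Let $\ls(d,k,\epsilon)$ be the least $l$ for which every $l$-wise independent family is approximately $d$-$k$-min-wise with error $\epsilon$. For all $1\le d\le k$ and $0<\epsilon<1$ we prove (Theorem~\ref{thm:main})
\[
\ls(d,k,\epsilon)=\Theta\Big(d+\min\Big\{\frac{d^2}{k\epsilon^2},\ k+\log\frac1\epsilon\Big\}\Big),
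\]
with absolute constants. This follows from three sharper statements about the worst error of an $l$-wise independent family.
\begin{itemize}
\item The error is finite if and only if $l\ge3d+2$ (Theorem~\ref{thm:threshold}). Thus the $8$-wise independence used in \cite{FPS} for $d=2$ cannot be lowered, however large $k$ is.
\item For $3d+2\le l\le ck$ the error is $\Theta(d/\sqrt{kl})$. If $l\to\infty$ and $l=o(k)$, it is asymptotic to $\pi d/\sqrt{2k(l-d)}$ (Theorem~\ref{thm:small}). So for $l=3d+2$ the right sample size is $k=\Theta(d/\epsilon^2)$, and further independence reduces it proportionally.
\item The error is $\Omega(d/k)$ until $l$ is about $3k$. From there on it equals
\[
\min_{1/\varphi<z\le1}\frac{z^l}{(z^2+z-1)^k},\qquad \varphi=\frac{1+\sqrt5}2,
\]
up to a factor polynomial in $l$, for every $d$ (Theorem~\ref{thm:large}).
\end{itemize}
These give $\ls$ up to a factor $1+o(1)$ when $\ls\to\infty$ and $\epsilon k/d$ tends to $0$ or to $\infty$ (Theorem~\ref{thm:sharp}). For $d=k$ we obtain the leading constants in the results of \cite{Indyk,PT,CHLW}. When $\epsilon$ is of order $d/k$ with $d<k$, we do not obtain the leading constant in general.

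The proofs rest on an exact formula for the worst error in terms of a moment problem for one Poisson variable. As in \cite{Indyk,FPS,CHLW}, we condition on $\max h(Y)$ and handle far thresholds by a moment bound. The duality between limited independence and sandwiching polynomials is from \cite{Bazzi,BGP}. The use of the Chebyshev--Markov--Stieltjes inequality in this setting is due to Benjamini, Gurel-Gurevich and Peled \cite{BGP}; see also \cite{PYY}. Other borrowed tools are credited where they are used.

\subsection{Outline}
Section 2 contains the definitions. Section 3 proves the exact formula, estimates it in each range of $l$, and ends with the theorems. Three analytic lemmas and the passage to a finite range of hash values are in the appendix.

\section{Definitions}
As in \cite{PT,KS,Thorup}, hash values lie in $[0,1]$. Lemma~\ref{lem:finite} transfers both the upper and the lower bounds to a finite range. We write $(x)_j=x(x-1)\cdots(x-j+1)$ and $\N=\{0,1,\dots\}$. The letters $c$ and $C$ denote positive constants, which are absolute unless they have a subscript.

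\begin{definition}
A random function $h$ is $l$-wise independent if its values on any $l$ or fewer distinct keys are independent and uniform in $[0,1]$.
\end{definition}

\begin{definition}
Let $1\le d\le k\le n$, and let $X,Y$ be disjoint with $|Y|=d$ and $|X|=m=n-d$. Let $\A$ be the event that at most $k-d$ keys $x\in X$ satisfy $h(x)\le\max h(Y)$, and let $P_0=\binom kd/\binom nd$. The function $h$ is approximately $d$-$k$-min-wise with error $\epsilon$ if $\Pr[\A]=(1\pm\epsilon)P_0$ for all such $n,X,Y$.
\end{definition}
In the notation of \cite{FPS}, $\A$ is the event $RANK_d(h(Y))<RANK_{k-d+1}(h(X))$.

\begin{definition}
Let $B^\pm(d,k,l)$ be the supremum of $\pm(\Pr[\A]/P_0-1)$ over all $n$ and all $l$-wise independent $h$. Let $B=\max\{B^+,B^-\}$, and let $\ls(d,k,\epsilon)$ be the least $l$ with $B(d,k,l)\le\epsilon$.
\end{definition}
Clearly $B^\pm$ is non-increasing in $l$.

\begin{definition}
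For real $x\ge3k$ let
\[
\Phi(k,x)=\min_{1/\varphi<z\le1}\frac{z^x}{(z^2+z-1)^k},
\]
and let $\Lambda(k,\epsilon)>3k$ be the solution of $\Phi(k,\Lambda)=\epsilon$.
\end{definition}
Since $z^3-(z^2+z-1)=(1-z)^2(1+z)$, we have $\Phi(k,3k)=1$. For $x>3k$ the minimum is attained at some $z<1$, so $\Phi$ decreases strictly and continuously to $0$. Also $\Phi(k,x)\ge\varphi^{-x}$.

\section{Construction}
The construction is an arbitrary $l$-wise independent family, and our task is to find $l$. Assume $l\ge d$, and put
\[
a=k-d,\qquad r=l-d.
\]
Let $N$ be Poisson with mean $\mu$. Write $w(x)=\Pr[N=x]$ and $F=\Pr[N\le a]$. Let $\chi^+$ and $\chi^-$ be the indicators of $x\le a$ and $x>a$. Define
\[
\Delta^\pm(\mu)=\inf\big\{\E[p(N)-\chi^\pm(N)]:\ \deg p\le r,\ p\ge\chi^\pm\text{ on }\N\big\},
\]
where $p$ ranges over real polynomials. Taking $p=1$ gives $\Delta^++\Delta^-\le1$.

Let $W(\mu)=d\mu^{d-1}/(k)_d$, and let $g_j(\mu)=\mu^{j-1}e^{-\mu}/(j-1)!$ be the Gamma density. Direct calculation gives
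\begin{equation}\label{eq:mix}
W\,w(a)=\frac dk\,g_k,\qquad
WF=\sum_{i=0}^a\frac{\binom{d+i-1}{d-1}}{\binom kd}\,g_{d+i},\qquad
\int_0^\infty WF\dd\mu=1.
\end{equation}

\begin{lemma}\label{lem:dual}
For $J\ge r$, let $\Delta_J^\pm(\mu)$ be the maximum of $\sum_x\sigma(x)\chi^\pm(x)$ over all $\sigma:\{0,\dots,J\}\to\mathbb R$ with $\sigma\ge-w$ and $\sum_x\sigma(x)p(x)=0$ whenever $\deg p\le r$. Then $\Delta^\pm_J$ increases to $\Delta^\pm$ as $J\to\infty$.
\end{lemma}
\begin{proof}
Monotonicity is clear. By linear programming duality, $\Delta^\pm_J$ is the minimum of $\sum_{x\le J}w(x)(p(x)-\chi^\pm(x))$ over $p$ of degree at most $r$ with $p\ge\chi^\pm$ on $\{0,\dots,J\}$. Hence $\Delta^\pm_J\le\Delta^\pm\le1$. The minimizers are therefore bounded on $\{0,\dots,r\}$, and a subsequence converges to a polynomial $p\ge\chi^\pm$ on $\N$. Fatou's lemma gives $\E[p(N)-\chi^\pm(N)]\le\lim\Delta_J^\pm$. \qed
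\end{proof}

\begin{lemma}\label{lem:formula}
$\displaystyle B^\pm(d,k,l)=\int_0^\infty W(\mu)\Delta^\pm(\mu)\dd\mu$.
\end{lemma}
\begin{proof}
\emph{Upper bound.} Let $U^+(y)$ be the infimum of $\E\,p(\Bin(m,y))$ over $p$ of degree at most $r$ with $p\ge\chi^+$ on $\N$. Let $U^-(y)$ be the supremum over those with $p\le\chi^+$. Given $h(Y)$, the values on $X$ are $r$-wise independent. So the number of them below $y=\max h(Y)$ has the first $r$ moments of $\Bin(m,y)$, and
\[
\int_0^1dy^{d-1}U^-(y)\dd y\le\Pr[\A]\le\int_0^1dy^{d-1}U^+(y)\dd y.
\]
Realize $N$ as the number of points in $[0,\mu]$ of a unit rate Poisson process, and let $G$ be the $(m+1)$-st point. Given $G>\mu$, the law of $N$ is $\Bin(m,\mu/G)$. If $G\le\mu$, then $N>m\ge a$ and $\chi^+(N)=0$. Therefore
\[
F-\Delta^-\le\E[1_{G>\mu}U^-(\mu/G)],\qquad \E[1_{G>\mu}U^+(\mu/G)]\le F+\Delta^+.
\]
Multiply by $W$, integrate, and substitute $\mu=Gy$. Since $\E G^d=(n)_d$ and $P_0=(k)_d/(n)_d$, equation \eqref{eq:mix} gives
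\begin{equation}\label{eq:U}
\pm\Big(\frac1{P_0}\int_0^1dy^{d-1}U^\pm(y)\dd y-1\Big)\le\int_0^\infty W\Delta^\pm\dd\mu.
\end{equation}

\emph{Lower bound.} Fix the sign, $J$ and $\eta\in(0,1)$. For $\mu\in[1/J,J]$ let $\sigma_\mu$ be optimal in Lemma~\ref{lem:dual}. Taking the first optimal basis of the linear program makes it measurable in $\mu$. Note that $|\sigma_\mu|\le1$. For large $m$, the mass function $b_\mu$ of $\Bin(m,\mu/m)$ is at least $(1-\eta)w$ on $\{0,\dots,J\}$, for all these $\mu$.

Let $\mathbf y\in[0,1]^d$ and $\mathbf x\in[0,1]^m$ stand for the values on $Y$ and $X$. Put $\mu=m\max\mathbf y$ and $Z=|\{i:x_i\le\max\mathbf y\}|$. Define
\[
f(\mathbf y,\mathbf x)=(1-\eta)\,\sigma_\mu(Z)/b_\mu(Z)
\]
if $\mu\in[1/J,J]$ and $Z\le J$, and $f=0$ otherwise. Then $-1\le f\le C_J$. For uniform $\mathbf x$, the conditional expectation given $Z$ of a function of $r$ coordinates is a polynomial in $Z$ of degree at most $r$. Hence, for each $\mathbf y$, $f(\mathbf y,\cdot)$ is orthogonal to all such functions.

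We now correct $f$ so that conditioning on fewer than $d$ keys of $Y$ reveals nothing. Let $\alpha=J/m$ and $S=\{j:y_j>\alpha\}$. Let $\tilde f(\mathbf y,\mathbf x)$ be $(-\alpha/(1-\alpha))^{|S|}$ times the average of $f$ when the $y_j$ with $j\in S$ are replaced by independent uniform points of $[0,\alpha]$. Then $\int_0^1\tilde f\dd y_j=0$ for every $j$. Moreover $\tilde f=f$ when $\mathbf y\in[0,\alpha]^d$, and $|\tilde f|=O_J(1/m)$ elsewhere. So $1+\tilde f$ is a probability density for large $m$.

A set of $l$ keys either misses a key of $Y$ or contains at most $r$ keys of $X$. In both cases $\tilde f$ contributes nothing to its marginal, so this density is $l$-wise independent. Under it,
\[
\Pr[\A]=P_0\big(1+O_J(1/m)\big)\pm\frac{1-\eta}{m^d}\int_{1/J}^Jd\mu^{d-1}\Delta_J^\pm(\mu)\dd\mu.
\]
Divide by $P_0$, let $m\to\infty$, and then let $\eta\to0$ and $J\to\infty$. \qed
\end{proof}

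\subsection{Bounding the far thresholds}
Put $s=\lfloor r/2\rfloor$. We measure the distance of $\mu$ from $a$ by $u=\sqrt\mu-\sqrt a$.

\begin{lemma}\label{lem:tail}
If $l\ge3d+2$ and $0\le u_0\le\sqrt s$, then
\[
\int_{|u|\ge u_0}W(\Delta^++\Delta^-)\dd\mu\le\frac{Cd}{\sqrt k}\exp\Big(\frac{61d^2}k-\frac{u_0^2}{120}\Big).
\]
\end{lemma}
\begin{proof}
Let $\bar\mu=\max\{a,\mu\}$, so that $u^2\le\bar\mu$ and $(\mu-a)^2\ge u^2\bar\mu$. Let $1\le j\le\min\{s,u^2\}$. The polynomial $((x-\mu)/(\mu-a))^{2j}$ majorizes $\chi^+$ if $\mu>a$, and $\chi^-$ if $\mu<a$. The constant $1$ majorizes the other indicator. With $\theta=\sqrt{j/\bar\mu}\le1$ we have
\[
\E(N-\mu)^{2j}\le(2j)!\,\theta^{-2j}\,\E\cosh(\theta(N-\mu))\le(4ej\bar\mu)^j.
\]
Hence $\Delta^++\Delta^-\le(11j/u^2)^j$. Take $j=\min\{s,\lfloor u^2/30\rfloor\}$, using the trivial bound if $j=0$, and put $u_1=\sqrt{30s}$. Then
\[
\Delta^++\Delta^-\le
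\begin{cases}e^{1-u^2/30},&|u|\le u_1,\\ e^{-u_1^2/30}(u_1/|u|)^{2s},&|u|\ge u_1.\end{cases}
\]
Comparing $\sum_{i<d}\log(1-i/k)$ with an integral gives $(k)_d\ge k^de^{-d^2/k}$. So
\[
W\dd\mu\le\frac{2d}{\sqrt k}\,e^{d^2/k}\Big(1+\frac{|u|}{\sqrt k}\Big)^{2d-1}\dd u.
\]
The last power is at most $\exp(60d^2/k+u^2/60)$. For $|u|\ge u_1$ it is also at most its value at $u_1$ times $(|u|/u_1)^{2d-1}$. Since $s\ge d+1$, the integrand in $u$ is at most $2dk^{-1/2}e^{61d^2/k}$ times $e^{1-u^2/60}$ for $|u|\le u_1$, and times $e^{-u_1^2/60}(u_1/|u|)^3$ for $|u|\ge u_1$. Integrating proves the claim. \qed
\end{proof}

\begin{lemma}\label{lem:diverge}
If $l=3d+1$, then $\Delta^+(\mu)\ge c_d\mu^{-d}-F$ for all large $\mu$.
\end{lemma}
\begin{proof}
Let $p\ge\chi^+$ on $\N$ have degree at most $r=2d+1$. Let $t=\lfloor\sqrt\mu\rfloor$, and let $b$ be one of the $t$ integers in $[\mu,\mu+t)$. The polynomial $p(b+y)+p(b-y)$ is even in $y$, so its degree is at most $2d$. Interpolate it at $y=jt$ for $|j|\le d$, and evaluate at $y=b$. The Lagrange coefficients are $O_d((b/t)^{2d})=O_d(\mu^d)$, and $p\ge0$ on $\N$. Thus
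\[
1\le p(0)+p(2b)\le C_d\,\mu^d\sum_{|j|\le d}p(b+jt).
\]
The points $b+jt$ are distinct and lie within $O_d(\sqrt\mu)$ of $\mu$, where $w\ge c_d/\sqrt\mu$. Summing over $b$ gives $t\le C_d\,\mu^{d+1/2}\,\E p(N)$. \qed
\end{proof}

\subsection{Bounding $\Delta$ for small $l$}
In this subsection the parameters vary along a sequence with
\begin{equation}\label{eq:regime}
l\ge3d+2,\qquad r\to\infty,\qquad r/k\to0.
\end{equation}
Then $d=o(k)$ and $d^2/k=o(r)$. Put $L_0=\pi\sqrt{2k/r}$.

We use the monic Charlier polynomials $Q_j$ \cite[Section 2.81]{Szego}. They are orthogonal for $w$, they span a dense subspace of $L^2(w)$, and
\begin{equation}\label{eq:charlier}
\sum_jQ_j(x)\frac{t^j}{j!}=e^{-\mu t}(1+t)^x,\qquad \E\,Q_j(N)^2=j!\,\mu^j.
\end{equation}

\begin{lemma}\label{lem:upper}
If $u=o(\sqrt r)$, then $\Delta^++\Delta^-\le(1+o(1))L_0\,w(a)$.
\end{lemma}
\begin{proof}
Let $\gamma_j=w(a)Q_j(a)^2/(j!\mu^j)$. The Chebyshev--Markov--Stieltjes inequality \cite[Theorem 2.5.4]{Akhiezer} says that if two probability measures have the same first $2s$ moments as $N$, their distribution functions at $a$ differ by at most $w(a)/\sum_{j\le s}\gamma_j$. Apply it to the two measures $w+\sigma$ that are optimal in Lemma~\ref{lem:dual}, and let $J\to\infty$. We get
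\[
\Delta^++\Delta^-\le w(a)\Big/\sum_{j\le s}\gamma_j.
\]

To estimate the sum we use the spectral formula for the infinite server queue \cite{KM} and Karamata's Tauberian argument. The operator that sends $f$ to $x\mapsto\E f(\Bin(x,1-\delta)+\Poi(\mu\delta))$ is a contraction of $L^2(w)$. By \eqref{eq:charlier} it multiplies $Q_j$ by $(1-\delta)^j$. Applying it to the indicator of $\{a\}$ and evaluating at $a$ gives
\[
\sum_j(1-\delta)^j\gamma_j=\Pr[\Bin(a,\delta)-\Poi(\mu\delta)=0],
\]
where the two variables are independent.

Fix $\tau>0$ and let $1-\delta=e^{-\tau/s}$, so that $k\delta\to\infty$. The difference has mean $o(\sqrt{k\delta})$ and variance $(2+o(1))k\delta$. Its characteristic function at $\theta=\xi/\sqrt{k\delta}$ tends to $e^{-\xi^2}$, and has modulus at most $e^{-\mu\delta(1-\cos\theta)}$. Fourier inversion and dominated convergence give
\[
\sqrt{k/s}\,\sum_je^{-\tau j/s}\gamma_j\to(4\pi\tau)^{-1/2}.
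\]
The limit is the Laplace transform of the measure with distribution function $\sqrt y/\pi$. Convergence of Laplace transforms implies convergence of distribution functions at continuity points \cite[XIII.1, Theorem 2a]{Feller}. Hence $\sum_{j\le s}\gamma_j\sim\sqrt{s/k}/\pi\sim1/L_0$. \qed
\end{proof}

For the lower bound we show that polynomials of degree $r$ can hardly tell $w$ from its normalized restriction to a progression of step slightly below $L_0$. Lattices play the same role in the Beurling--Selberg problem \cite{Vaaler}.

\begin{lemma}\label{lem:lower}
If $|\mu-k|\le D\sqrt k$ for a fixed $D$, then $\Delta^\pm\ge(\frac12-o(1))L_0\,w(a)$.
\end{lemma}
\begin{proof}
Fix $\eta\in(0,1)$ and let $L=\lfloor(1-\eta)L_0\rfloor\to\infty$. For $\omega=2\pi j/L$ with $1\le|j|\le L/2$, the quantity $2\mu(1-\cos\omega)$ is eventually at least $2(1+\eta)r$, and it is at least $cj^2r$. Expand the indicator of a residue class in characters and apply Lemma~\ref{lem:fourier}. For every $b$ and every $p$ of degree at most $r$ we obtain
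\begin{equation}\label{eq:lattice}
\Big|L\sum_{x\equiv b\ (\mathrm{mod}\ L)}w(x)p(x)-\E p(N)\Big|\le\kappa\,\E|p(N)|,\qquad\kappa=O(e^{-c_\eta r}).
\end{equation}

Put $S_y=L\sum_{j\ge0}w(a-y-jL)$ for $0\le y<L$, with $w=0$ on negative integers. A majorant of $\chi^\pm$ is nonnegative on $\N$. If $p\ge\chi^+$, then \eqref{eq:lattice} with $b=a$ gives $(1+\kappa)\E p(N)\ge S_0$. If $p\ge\chi^-$, then \eqref{eq:lattice} with $b=a+1$, applied to $p$ and to $1$, gives $(1+\kappa)\E p(N)\ge1-\kappa-S_{L-1}$. Therefore
\begin{equation}\label{eq:S}
\Delta^+\ge S_0-F-O(\kappa),\qquad\Delta^-\ge F-S_{L-1}-O(\kappa).
\end{equation}
Let $Z=(\mu-a)/\sqrt\mu$, so that $Z\ge-2D$ and $Z=o(\sqrt r)$. Stirling's formula gives $w(a)\ge e^{-Z^2}/(e\sqrt a)$. Hence $\kappa=o(Lw(a))$.

It remains to estimate $S_y$. Let $\nabla w(x)=w(x)-w(x-1)=w(x)(\mu-x)/\mu$. Then $S_y-S_{y+1}=L\sum_{j\ge0}\nabla w(a-y-jL)$. This differs from $\sum_{x\le a}\nabla w(x)=w(a)$ by at most $L$ times the total variation of $\nabla w$ on $x\le a$.

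Since $\nabla^2w(x)=w(x)((\mu-x)^2-x)/\mu^2$ changes sign at most twice, this variation is at most $6\max_{x\le a}|\nabla w(x)|$. For $x=a-v\sqrt\mu$ with $v\ge0$, the bound $y\le e^{y-1}$ on the ratios of consecutive masses gives $w(x)\le w(a)e^{-vZ-v^2/2+v/2}$. Also $|\nabla w(x)|=w(x)|Z+v|/\sqrt\mu$. So the variation is at most $C_D(1+|Z|)w(a)/\sqrt\mu=o(w(a)/L)$.

Thus $S_y-S_{y+1}=(1+o(1))w(a)$ uniformly in $y$. The average of the $S_y$ is $F$, so $S_0-F$ and $F-S_{L-1}$ are both $(\frac12+o(1))Lw(a)$. Insert this in \eqref{eq:S} and let $\eta\to0$. \qed
\end{proof}

\subsection{Bounding $\Delta$ for large $l$}
Put $\nu=r-a=l-k$ and
\[
M(\mu)=\min_{0<z\le1}z^\nu e^{\mu(1/z-z)}.
\]
For $0<\mu\le\nu/2$ the minimum is attained at the $\zeta\in(0,1]$ with $\mu(\zeta+1/\zeta)=\nu$. In particular $M(\nu/2)=1$. With $t=1/z-z$, the range $1/\varphi<z\le1$ becomes $0\le t<1$, and
\begin{equation}\label{eq:Phi}
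\frac{z^l}{(z^2+z-1)^k}=z^\nu(1-t)^{-k}.
\end{equation}

\begin{lemma}\label{lem:sandwich}
For integers $v\ge1$ and $j\ge0$ with $v+2j\le\nu$, we have $\Delta^++\Delta^-\le2F\rho_{v,j}$, where
\[
\rho_{v,j}=\frac{e^\mu\mu^{v+j}}{(v-1)!\,j!\,A^2},\qquad A=\sum_{b=0}^j\frac{\mu^b}{b!}\binom{v+j-b-1}{j-b}.
\]
\end{lemma}
\begin{proof}
For $0\le i\le a$ let $\Pi_i(x)=(x)_{v+i}\,Q_j(x-v-i)^2$. It has degree at most $r$ and is nonnegative on $\N$. By \eqref{eq:charlier}, $|Q_j(-v)|=j!A$, so $|\Pi_i'(i)|=i!\,(v-1)!\,(j!A)^2$. The identity $(x)_bw(x)=\mu^bw(x-b)$ gives $\E\,\Pi_i(N)=\mu^{v+i+j}j!$. Hence $\E\,\Pi_i(N)/|\Pi_i'(i)|=w(i)\rho_{v,j}$.

The polynomial $\Pi_i(x)/((x-i)\Pi_i'(i))$ equals $1$ at $i$. At every other point of $\N$ its absolute value is at most $\Pi_i(x)/|\Pi_i'(i)|$. So the two polynomials
\[
\sum_{i=0}^a\Big(\frac{\Pi_i(x)}{(x-i)\Pi_i'(i)}\pm\frac{\Pi_i(x)}{|\Pi_i'(i)|}\Big)
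\]
sandwich $\chi^+$ on $\N$, and their expectations differ by $2F\rho_{v,j}$. \qed
\end{proof}

\begin{lemma}\label{lem:test}
Let $K(\theta)=\sum_{b=r}^Rc_be^{ib\theta}$ have real coefficients and $\frac1{2\pi}\int_{-\pi}^\pi|K|\le1$. Put
\[
f(x)=\frac1{2\pi}\int_{-\pi}^\pi e^{i(2\mu\sin\theta-x\theta)}K(\theta)\dd\theta.
\]
Then $\Delta^\pm\ge w(a)|f(a)|\big/\big(3+(R+1)/\mu\big)$.
\end{lemma}
\begin{proof}
The function $f$ is real and $|f|\le1$. Integration by parts and Bernstein's inequality $\|K'\|_1\le R\|K\|_1$ give $|xf(x)|\le2\mu+R$ for integers $x$. Since $\E[(N)_je^{-i\theta N}]=\mu^je^{-ij\theta}\exp(\mu e^{-i\theta}-\mu)$, for $j<r$ we have
\[
\E[(N)_jf(N)]=\frac{\mu^je^{-\mu}}{2\pi}\int_{-\pi}^\pi e^{-ij\theta}\exp(\mu e^{i\theta})K(\theta)\dd\theta=0,
\]
because all frequencies of the integrand are positive. Let
\[
\sigma(x)=w(x)f(x)-w(x-1)f(x-1)=w(x)\Big(f(x)-\frac x\mu f(x-1)\Big).
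\]
Summation by parts shows that $\sum\sigma p=0$ whenever $\deg p\le r$. Also $|\sigma|\le(3+(R+1)/\mu)w$ and $\sum\sigma\chi^\pm=\pm w(a)f(a)$. For $p\ge\chi^\pm$ we conclude that
\[
w(a)|f(a)|=\Big|\sum\sigma\,(p-\chi^\pm)\Big|\le\Big(3+\frac{R+1}\mu\Big)\E[p(N)-\chi^\pm(N)].
\]
\qed
\end{proof}

\subsection{Bounding the independence}

\begin{theorem}\label{thm:threshold}
For all $1\le d\le k$, $B(d,k,l)$ is finite if and only if $l\ge3d+2$.
\end{theorem}
\begin{proof}
For $l\ge3d+2$ use Lemma~\ref{lem:formula} and Lemma~\ref{lem:tail} with $u_0=0$. For $l=3d+1$, Lemma~\ref{lem:diverge} and \eqref{eq:mix} show that the integral for $B^+$ diverges like $\int\dd\mu/\mu$. Smaller $l$ follow by monotonicity. \qed
\end{proof}

\begin{theorem}\label{thm:small}
If $l\ge3d+2$, $l\to\infty$ and $l/k\to0$, then
\[
B^\pm(d,k,l)=(1+o(1))\frac{\pi d}{\sqrt{2k(l-d)}}.
\]
Moreover, there is $c_1>0$ such that $B^\pm(d,k,l)=\Theta(d/\sqrt{kl})$ whenever $3d+2\le l\le c_1k$.
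\end{theorem}
\begin{proof}
The hypotheses give \eqref{eq:regime}. Let $u_0^2=\sqrt{r(d^2/k+\log r)}$. Then $u_0^2=o(r)$ and $d^2/k+\log r=o(u_0^2)$. By Lemma~\ref{lem:tail}, the range $|u|\ge u_0$ contributes $o(d/\sqrt{kr})$ to $B^++B^-$. Lemma~\ref{lem:upper} holds along every sequence of $\mu$ with $|u|\le u_0$, hence uniformly on that range. With \eqref{eq:mix} this gives
\[
B^++B^-\le(1+o(1))L_0\,d/k.
\]
The density $g_k$ has mass at least $1-D^{-2}$ on $|\mu-k|\le D\sqrt k$. So Lemma~\ref{lem:lower}, with $D$ arbitrarily large, gives $B^\pm\ge(\frac12-o(1))L_0\,d/k$. The two bounds force $B^\pm\sim L_0d/(2k)$, which is the first claim.

It follows that for some $c_0>0$ the second claim holds whenever $l\ge3d+2$ and $1/c_0\le l\le c_0k$. If $l<1/c_0$, then $d$ and $l$ are bounded. The upper bound is then Lemma~\ref{lem:tail} with $u_0=0$. The lower bound follows by comparison with $l=\lceil1/c_0\rceil$, which is at most $c_0k$ when $c_1$ is small. \qed
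\end{proof}

\begin{theorem}\label{thm:large}
Let $1\le d\le k$.
\begin{enumerate}
\item[(i)] If $k\ge C$ and $l\le3k-\sqrt k$, then $B^\pm(d,k,l)\ge cd/k$.
\item[(ii)] If $l\ge3k+5$, then $l^{-C}\Phi(k,l)\le B^\pm(d,k,l)\le l^C\Phi(k,l)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) We may assume $l\ge d$. Let $k\le\mu\le k+\sqrt k$, and let $K_0$ be the Fej\'er kernel with frequencies of absolute value below $\lceil\sqrt k\rceil$. Take
\[
K(\theta)=e^{i(a+\lfloor2\mu\rfloor)\theta}K_0(\theta-\pi)
\]
in Lemma~\ref{lem:test}. Its frequencies are at least $a+2k-\sqrt k\ge r$, and they are $O(k)$. Substituting $\theta=\pi+t$,
\[
|f(a)|=\Big|\frac1{2\pi}\int_{-\pi}^\pi e^{i(\lfloor2\mu\rfloor t-2\mu\sin t)}K_0(t)\dd t\Big|.
\]
For $|t|\le k^{-2/5}$ the phase is $O(k^{-1/5})$, and $K_0$ has mass $O(k^{-1/10})$ elsewhere. So $|f(a)|\ge\frac12$ for large $k$, and $\Delta^\pm\ge c\,w(a)$. The density $g_k$ has mass at least $c$ on $[k,k+\sqrt k]$, and \eqref{eq:mix} finishes the proof.

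(ii) \emph{Upper bound.} For $0\le t<1$ and $j\le k$ we have $g_j(\mu)\le e^{-t\mu}(1-t)^{-k}$, because $((1-t)\mu)^{j-1}/(j-1)!\le e^{(1-t)\mu}$. By \eqref{eq:mix} the same bound holds for $WF$. With \eqref{eq:Phi} this gives
\[
WFM\le\Phi(k,l)\qquad\text{for all }\mu.
\]
Let $\mu_0=\nu/2$. By Lemmas~\ref{lem:sandwich} and~\ref{lem:stirling}, the range $\mu\le\mu_0$ contributes at most $l^C\Phi(k,l)$ to $B^++B^-$.

For $\mu>\mu_0$ take $v=1$ and $j=\lceil\nu/2\rceil-1\ge k+2$. Then $A\ge\mu^j/j!$, so $\rho_{1,j}\le e^\mu\mu^{1-j}j!$. The function $e^\mu WF$ is a polynomial of degree $k-1$ with nonnegative coefficients. Hence
\[
WF\rho_{1,j}\le(WF)(\mu_0)\,e^{\mu_0}\mu_0^{1-j}j!\,(\mu/\mu_0)^{k-j}\le l^C\,\Phi(k,l)\,(\mu_0/\mu)^2,
\]
by Stirling's formula and $M(\mu_0)=1$. Integrating gives the upper bound.

\emph{Lower bound.} Take $K(\theta)=e^{ir\theta}$ in Lemma~\ref{lem:test}. Then $|f(a)|=|J_\nu(2\mu)|$, where $J_\nu$ is the Bessel function. Lemma~\ref{lem:bessel} and \eqref{eq:mix} give
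\[
B^\pm\ge l^{-C}\int_{1/2}^{\nu/2}g_k(\mu)M(\mu)\dd\mu.
\]
Let $z<1$ minimize \eqref{eq:Phi}, and put $t=1/z-z$ and $\mu_1=k/(1-t)$. The stationarity condition reads $\mu_1(z+1/z)=\nu$. Thus $k\le\mu_1<\nu/2$ and $M(\mu_1)=z^\nu e^{\mu_1t}$. Stirling's formula gives $g_k(\mu_1)\ge l^{-C}e^{-\mu_1t}(1-t)^{-k}$. So $g_k(\mu_1)M(\mu_1)\ge l^{-C}\Phi(k,l)$.

The logarithmic derivatives of $g_k$ and $M$ are both at most $\nu/\mu$ on $(0,\nu/2)$. Therefore $g_kM$ keeps a constant fraction of this value on $[(1-1/\nu)\mu_1,\mu_1]$, an interval of length at least $1/\nu$. \qed
\end{proof}

\begin{theorem}\label{thm:main}
For all $1\le d\le k$ and $0<\epsilon<1$,
\[
\ls(d,k,\epsilon)=\Theta\Big(d+\min\Big\{\frac{d^2}{k\epsilon^2},\ k+\log\frac1\epsilon\Big\}\Big).
\]
\end{theorem}
\begin{proof}
Let $T=d^2/(k\epsilon^2)$.

\emph{Upper bound.} Theorem~\ref{thm:large}(ii) with $z=0.9$ shows that $\ls=O(k+\log\frac1\epsilon)$. Next let $l=\lceil C(d+T)\rceil$ with $C$ large. If $l\le c_1k$, then $\ls\le l$ by Theorem~\ref{thm:small}. Otherwise $k=O(d+T)$ and $\log\frac1\epsilon\le\frac12\log(kT)=O(d+T)$, so again $\ls=O(d+T)$.

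\emph{Lower bound.} Theorem~\ref{thm:threshold} gives $\ls\ge3d+2$. If $\ls\le c_1k$, then $\ls=\Omega(T)$ by Theorem~\ref{thm:small}. Otherwise let $l=\max\{\ls,3k+5\}=O(\ls)$. Theorem~\ref{thm:large}(ii) gives $\epsilon\ge l^{-C}\varphi^{-l}$, so $\ls=\Omega(k+\log\frac1\epsilon)$. \qed
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $1\le d\le k$ and $0<\epsilon<1$ vary along a sequence.
\begin{enumerate}
\item[(i)] If $\epsilon k/d\to\infty$ and $d+d^2/(k\epsilon^2)\to\infty$, then
\[
\ls(d,k,\epsilon)=(1+o(1))\max\Big\{3d,\ d+\frac{\pi^2d^2}{2k\epsilon^2}\Big\}.
\]
\item[(ii)] If $\epsilon k/d\to0$, then $\ls(d,k,\epsilon)=(1+o(1))\Lambda(k,\epsilon)$.
\end{enumerate}
In particular, $\ls(k,k,\epsilon)=(3+o(1))k$ if $k\to\infty$ and $\log\frac1\epsilon=o(k)$. Also $\ls(d,k,\epsilon)=(1+o(1))\log_\varphi\frac1\epsilon$ if $k=o(\log\frac1\epsilon)$.
\end{theorem}
\begin{proof}
Fix a small $\eta>0$.

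(i) Let $T=\pi^2d^2/(2k\epsilon^2)$, so that $d+T=o(k)$. By Theorem~\ref{thm:small}, $r=\max\{2d+2,\lceil(1+\eta)T\rceil\}$ eventually suffices. By the same theorem $r=\lfloor(1-\eta)T\rfloor$ eventually fails if it is at least $2d+2$. Every $r<2d+2$ fails by Theorem~\ref{thm:threshold}.

(ii) Here $\epsilon\to0$, so $\Lambda\to\infty$. Substituting $z=e^{-\beta}$,
\[
\psi(x):=-\log\Phi(k,x)=\sup_{0\le\beta<\log\varphi}\big(x\beta-kH(\beta)\big),
\]
where $H(\beta)=-\log(e^{-2\beta}+e^{-\beta}-1)=3\beta+O(\beta^2)$. The function $\psi$ is convex and $\psi(3k)=0$. So for every $x\ge3k$,
\begin{equation}\label{eq:gap}
\psi(x+\eta\Lambda)-\psi(x)\ge\psi(3k+\eta\Lambda)\ge c\eta^2\Lambda,
\end{equation}
where the last step takes $\beta$ to be a small multiple of $\eta$ and uses $k\le\Lambda/3$. This gain exceeds $C\log\Lambda$ eventually. By Theorem~\ref{thm:large}(ii), $l=\lceil(1+\eta)\Lambda\rceil$ suffices, and $l=\lfloor(1-\eta)\Lambda\rfloor$ fails if it is at least $3k+5$. If it is less than $3k+5$, then $k$ is large, and Theorem~\ref{thm:large}(i) gives $\ls>3k-\sqrt k\ge(1-2\eta)\Lambda$.

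For the last two claims, \eqref{eq:gap} shows that $\Lambda\sim3k$ when $\log\frac1\epsilon=o(k)$. If $\epsilon$ does not tend to $0$, use $3k+2\le\ls(k,k,\epsilon)\le\ls(k,k,\min\{\epsilon,1/k\})$. When $k=o(\log\frac1\epsilon)$ we have $\epsilon k/d\to0$. The bound $\Phi\ge\varphi^{-x}$ and a fixed $z$ close to $1/\varphi$ then give $\Lambda\sim\log_\varphi\frac1\epsilon$. \qed
\end{proof}

\appendix
\section{Appendix}
The first lemma is an instance of the Mhaskar--Saff inequality for weighted polynomials \cite{MS}.

\begin{lemma}\label{lem:fourier}
Let $p$ be a real polynomial of degree at most $r$, where $r\ge1$, and let $\eta>0$. If $y=2\mu(1-\cos\omega)\ge2(1+\eta)r$, then
\[
|\E[p(N)e^{i\omega N}]|\le e^{-c_\eta y}\,\E|p(N)|.
\]
\end{lemma}
\begin{proof}
Normalize so that $\E|p(N)|=1$. Expanding $p$ in falling factorials gives $\E[p(N)z^N]=e^{\mu(z-1)}q(z)$ for a real polynomial $q$ of degree at most $r$. Hence $|\E[p(N)e^{i\omega N}]|^2=P(y)e^{-y}$ for a polynomial $P$ of degree at most $r$. In particular $|P(y)|e^{-y}\le1$ on $[0,4\mu]$, which contains $[0,2r]$. The function
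\[
P\big(r+r(\xi+\xi^{-1})/2\big)\,\xi^{-r}e^{-r(1+1/\xi)}
\]
is analytic for $|\xi|\ge1$, including at $\infty$, and has modulus at most $1$ on $|\xi|=1$. Apply the maximum principle at $\xi=e^\beta$, where $y=r(1+\cosh\beta)$. This gives $P(y)e^{-y}\le e^{-r(\sinh\beta-\beta)}$. Finally, $(\sinh\beta-\beta)/(1+\cosh\beta)$ is bounded below by a positive constant when $\cosh\beta\ge1+2\eta$. \qed
\end{proof}

\begin{lemma}\label{lem:stirling}
If $\nu\ge2$ and $0<\mu\le\nu/2$, there are $v,j$ as in Lemma~\ref{lem:sandwich} with $\rho_{v,j}\le\nu^CM(\mu)$.
\end{lemma}
\begin{proof}
Recall that $\mu(\zeta+1/\zeta)=\nu$, so $M(\mu)=\zeta^\nu e^{\nu-2\mu\zeta}$. If $\mu<1$, take $j=0$ and $v=\nu$. Then $\rho_{v,j}\le e\mu^\nu/(\nu-1)!$, while $\zeta\ge\mu/\nu$ gives $M(\mu)\ge e^{-2}(e\mu/\nu)^\nu\ge e^{-2}\mu^\nu/\nu!$.

If $\mu\ge1$, take $j=\lceil\mu\rceil-1$ and $v=\nu-2j\ge1$, and keep only the term $b=\lfloor j\zeta\rfloor$ of $A$. Put
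\[
V=\nu-2\mu=\mu(1-\zeta)^2/\zeta,\qquad y=\mu(1-\zeta),
\]
so that $V+y=\mu(1-\zeta)/\zeta$. Up to $O(1)$, the integers $j,v,b,j-b$ equal $\mu,V,\mu\zeta,y$. If $i\in\N$ is within $O(1)$ of $x\in[0,\nu]$, then $i!=\nu^{O(1)}(x/e)^x$, with $0^0=1$. Therefore
\[
A\ge\nu^{-C}\Big(\frac e\zeta\Big)^{\mu\zeta}\frac{(V+y)^{V+y}}{V^Vy^y}=\nu^{-C}e^{\mu\zeta}\zeta^{-\mu}(1-\zeta)^{-V},
\]
and
\[
\rho_{v,j}\le\nu^Ce^{2\mu}\Big(\frac{e\mu}V\Big)^Ve^{-2\mu\zeta}\zeta^{2\mu}(1-\zeta)^{2V}=\nu^C\zeta^\nu e^{\nu-2\mu\zeta}.
\]
\qed
\end{proof}

\begin{lemma}\label{lem:bessel}
If $\nu\ge1$ and $0<\mu<\nu/2$, then $J_\nu(2\mu)\ge M(\mu)/(\pi e\sqrt\nu)$.
\end{lemma}
\begin{proof}
We use the steepest descent representation \cite[Section 8.5]{Watson}
\[
J_\nu(2\mu)=\frac1\pi\int_0^\pi\exp\big(2\mu\sinh\beta\cos\theta-\nu\beta\big)\dd\theta,
\]
where $\beta=\beta(\theta)>0$ is defined by $2\mu\cosh\beta=\nu\theta/\sin\theta$. By the definition of $M$, we have $2\mu\sinh\beta-\nu\beta\ge\log M(\mu)$. For $\theta\le1$,
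\[
2\mu\sinh\beta\,(1-\cos\theta)\le\nu\theta\tan(\theta/2)\le\nu\theta^2.
\]
Restricting the integral to $\theta\le\nu^{-1/2}$ proves the claim. \qed
\end{proof}

\begin{lemma}\label{lem:finite}
Let $l\ge d$, and let $h$ be $l$-wise independent with values in $\{0,\dots,q-1\}$. Then
\[
1-B^--\frac{dn}{kq}\le\frac{\Pr[\A]}{P_0}\le1+B^+.
\]
Conversely, if $B(d,k,l)>\epsilon$, then for every large $q$ some $l$-wise independent family $[q]\to[q]$ has error greater than $\epsilon$ on a pair $X,Y$ whose size does not depend on $q$.
\end{lemma}
\begin{proof}
The case $n=k$ is trivial, so let $n>k$. Put $h'(x)=(h(x)+\xi_x)/q$, with the $\xi_x$ independent and uniform in $[0,1]$. Then $h'$ is $l$-wise independent in $[0,1]$. The event $\A$ for $h$ implies $\A$ for $h'$, which gives the upper bound.

Conversely, $\A$ holds for $h$ if at most $a$ keys of $X$ have $h'$-value at most $\max h'(Y)+1/q$. As in Lemma~\ref{lem:formula},
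\[
\Pr[\A]\ge\int_{1/q}^1d(y-1/q)^{d-1}U^-(y)\dd y.
\]
Let $V$ be the $(a+1)$-st smallest of $m$ independent uniform variables, so that $0\le U^-(y)\le\Pr[V>y]$. The last integral falls short of $\int_0^1dy^{d-1}U^-(y)\dd y$ by at most
\[
\E\big[V^d-(V-1/q)_+^d\big]\le\frac dq\,\E V^{d-1}=\frac{dn}{kq}P_0.
\]
Now \eqref{eq:U} gives the lower bound.

For the second claim, take an example with error greater than $\epsilon$ from the proof of Lemma~\ref{lem:formula}, and give all other keys independent values. The function $\lfloor qh\rfloor$ is $l$-wise independent. The example has a density, so the probability of $\A$ converges to its value for $h$ as $q\to\infty$. The $l$-wise independent distributions on $[q]^{[q]}$ form a rational polytope. A nearby rational point is the uniform distribution on a family, with repetitions allowed. \qed
\end{proof}

\end{document}
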